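\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dO}{\partial\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{On the Large Time Behavior of Degenerate Viscous Hamilton-Jacobi Equations with Dirichlet or State Constraint Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We describe the large time behavior of viscous Hamilton-Jacobi equations in a bounded domain when the diffusion may degenerate in an arbitrary way. The Hamiltonian is strictly convex and grows like $|Du|^m$, $m>1$. Let $c$ be the ergodic constant. Under state constraints, $u+ct$ always converges. Under Dirichlet conditions, $u+c^+t$ either converges or tends to $-\infty$, and it converges if $c<0$, if $c>0$ and $m>3/2$, or if $m>2$. This list is sharp in a strong sense. For every other pair $(c,m)$ we construct an equation with smooth coefficients for which no solution converges, even after subtraction of an arbitrary function of time. The main step is a Liouville theorem which requires neither ellipticity nor continuity up to the boundary.

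\medskip
\noindent{\bf Key-words:} degenerate viscous Hamilton-Jacobi equations, large time behavior, Dirichlet problem, state constraints, ergodic problem, viscosity solutions.

\medskip
\noindent{\bf AMS subject classifications:} 35K65, 35B40, 35B53, 49L25.
\end{small}

\tableofcontents

\section{Introduction}

This article concerns the behavior as $t\to+\infty$ of the solution of
\begin{align}
u_t-\tr(a(x)D^2u)+H(x,Du)&=0 &&\text{in }\Omega\times(0,+\infty),\label{eq}\\
u(x,0)&=u_0(x) &&\text{on }\Ob,\label{id}\\
u(x,t)&=g(x) &&\text{on }\dO\times(0,+\infty).\label{bc}
\end{align}
Here $\Omega\subset\R^N$ is a bounded connected open set of class $C^2$ and $u_0\in C(\Ob)$. Either $g=u_0$ on $\dO$ (the Dirichlet problem), or $g\equiv+\infty$ (the state constraint problem). Condition \eqref{bc} is understood in the generalized viscosity sense. We assume that, for some $m>1$ and $\Lambda\ge1$,
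\begin{itemize}
\item[(H1)] $a=\sigma\sigma^T$, where $\sigma:\R^N\to\R^{N\times N}$ is bounded and Lipschitz;
\item[(H2)] $\Lambda^{-1}|p|^m-\Lambda\le H(x,p)\le\Lambda(1+|p|^m)$ and\\ $|H(x,p)-H(y,p)|\le\Lambda(1+|p|^m)|x-y|$ for all $x,y,p\in\R^N$;
\item[(H3)] $p\mapsto H(x,p)$ is strictly convex for every $x$.
\end{itemize}
Nothing is assumed on the rank of $a$, either in $\Omega$ or on $\dO$. We write
$F[\phi]=-\tr(aD^2\phi)+H(x,D\phi)$ and define the \emph{ergodic constant} by
\begin{equation}\label{defc}
c=\inf_{\phi\in C^2(\Ob)}\ \max_{\Ob}F[\phi].
\end{equation}

The case $a=I$, $H=|p|^m-f(x)$ has been studied in detail. Then $c$ is the ergodic constant of Lasry and Lions \cite{LL}. Tabet Tchamba \cite{TT} proved that, for the Dirichlet problem, $u+c^+t$ converges when $m>2$. For $m\le2$, Barles, Porretta and Tabet Tchamba \cite{BPT} obtained the convergence when $c<0$, and when $c>0$ and $m>3/2$. They also discovered that $u+ct$ may tend to $-\infty$ in the other cases. In both articles the convergence to an ergodic solution comes from the strong maximum principle.

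At the other extreme, $a=0$, convergence is due to the strict convexity of $H$. See Fathi \cite{F} and Barles and Souganidis \cite{BS} for problems without boundary, and Mitake \cite{M1,M2} for state constraints and Dirichlet conditions.

Between these extremes, convergence is known on the torus. Cagnetti, Gomes, Mitake and Tran \cite{CGMT} proved it by the nonlinear adjoint method, for $C^2$ coefficients and uniformly convex $H$. Ley and Nguyen \cite{LN} proved it under structural conditions on the degeneracy. In bounded domains, Armstrong and Tran \cite{AT} established interior estimates and studied stationary state constraint problems under assumptions like (H1)--(H2). Castorina, Cesaroni and Rossi \cite{CCR} obtained convergence for operators which degenerate at the boundary so that no boundary condition is needed. We know of no earlier convergence result for \eqref{eq}--\eqref{bc} with a general degenerate diffusion.

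We prove the following under (H1)--(H3); see Theorems~\ref{main} and~\ref{counter}. All limits are locally uniform in $\Omega$.
\begin{itemize}
\item[(i)] For the state constraint problem, $u+ct$ converges to a solution of the ergodic problem, for every $m>1$.
\item[(ii)] For the Dirichlet problem, $u(x,t+s)-u(x,t)\to-c^+s$, and $u+c^+t$ either converges or tends to $-\infty$. It converges if $c<0$, if $c>0$ and $m>3/2$, if $m>2$, or if the diffusion is tangential on $\dO$.
\item[(iii)] If $c>0$ and $m\le3/2$, or if $c=0$ and $m\le2$, there is an equation
$u_t-s(y)^2u_{xx}+|Du|^m=f(y)$
with $C^\infty$ coefficients and ergodic constant $c$, in a smooth convex planar domain, such that $u(\cdot,t)-k(t)$ fails to converge for every solution of the Dirichlet problem and every function $k(t)$.
\end{itemize}
Thus the range of convergence found in \cite{TT,BPT} for the Laplacian is valid for all diffusions. Outside this range the shape of the solution, and not only its height, can fail to converge.

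Two difficulties have to be overcome. There is no strong maximum principle, and ergodic solutions need not be unique up to constants. Moreover there is no compactness up to the boundary: when $m\le2$ an ergodic solution may blow up on one part of $\dO$ and stay finite on another, and optimal trajectories may run along the latter part. We therefore work with averages over small balls pushed inside $\Omega$. Strict convexity shows that the difference of two subsolutions is nearly flat in $x$ at small scales, in a suitable mean sense. An explicit corrector, built from the heat kernel with frozen coefficients, turns flatness in $x$ into flatness in $t$. This gives a Liouville theorem for entire solutions (Theorem~\ref{liouville}).

Several ingredients come from earlier work. Formula \eqref{defc}, the inward displacement of a subsolution by a time-dependent amount, and the one-dimensional supersolution of Section~\ref{sec:non} are adapted from \cite{BPT}. Smoothing by averaging translates is Krylov's shaking of the coefficients \cite{K}; see also \cite{BJ}. The mean used in Section~\ref{sec:liouville} is a dual substitute for occupation measures and stochastic Mather measures \cite{FV,G}. The use of convexity to compare gradients in such a mean is central in \cite{CGMT}.

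The plan is the following. Section~\ref{sec:prelim} collects the regularization of subsolutions, the basic estimates and the properties of $c$. Section~\ref{sec:conv} proves (i) and (ii), and Section~\ref{sec:non} proves (iii). Three computational lemmas are proved in the Appendix.

\medskip
In all that follows, $d$ is the signed distance to $\dO$, positive in $\Omega$, and $\nu=-Dd$ on $\dO$. We put $m'=m/(m-1)$ and fix a point $x_0\in\Omega$. If $v$ is defined for $x\in\Omega$, then $v^*$ and $v_*$ are its upper and lower semicontinuous envelopes, defined for $x\in\Ob$. The letter $C$ denotes constants which may change from line to line.

\section{Preliminary Results on the Evolution and Ergodic Problems}\label{sec:prelim}

A \emph{subsolution} on an open time interval $I$ is a locally bounded, upper semicontinuous viscosity subsolution of \eqref{eq} in $\Omega\times I$. A \emph{$g$-supersolution} is a lower semicontinuous function $W:\Ob\times I\to(-\infty,+\infty]$ with the following property: if $\phi\in C^{2,1}$, if $W-\phi$ has a finite local minimum relative to $\Ob\times I$ at $(x,t)$, and if
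\begin{equation}\label{active}
x\in\Omega\qquad\text{or}\qquad x\in\dO\ \text{ and }\ W(x,t)<g(x),
\end{equation}
then $\phi_t+F[\phi]\ge0$ at $(x,t)$.

A \emph{solution} of \eqref{eq}--\eqref{bc} is a subsolution $u\in C(\Omega\times[0,\infty))$ such that $u_*$ is a $g$-supersolution, $u^*\le g$ on $\dO\times[0,\infty)$, and $u_*(\cdot,0)=u_0$ on $\Ob$. This is the generalized Dirichlet condition, in the form it takes for coercive Hamiltonians (see \cite{BDL}). Stationary problems are understood in the same way. The \emph{ergodic problem} is the equation $F[U]=c$ with $g\equiv+\infty$.

\subsection{Regularization of Subsolutions}

Let $\Theta(z)=(1-|z|^2)^{-m'}-1$ for $|z|<1$. This function is convex and vanishes at $0$. Since $m'+2<m(m'+1)$, we have
\begin{equation}\label{Theta}
0\le\Theta\le|D\Theta|,\qquad |D^2\Theta|\le\delta|D\Theta|^m+C_\delta\quad\text{for every }\delta>0.
\end{equation}
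Given a smooth vector field $\xi$, set
\[
S_\e v(x,t)=\sup_{|z|<1}\{v(x+\e z,t)-\e\Theta(z)\},\qquad
T^\xi_\e v(x,t)=S_\e v(x+\e\xi(x),t).
\]
The first function is defined where $d(x)>\e$. We say that $\xi$ is \emph{inward} if $\xi\cdot Dd>1$ on $\dO$. Then, for small $\e$, the function $T_\e^\xi v$ is defined for $x$ in a neighborhood of $\Ob$, and it only involves the values of $v$ on a compact subset of $\Omega$.

\begin{lemma}\label{supconv}
Let $\|\xi\|_{C^2(\R^N)}\le R$. There are $K,C>0$, depending only on $R,N,\sigma,m,\Lambda$, with the following property. Let $v$ be a subsolution, let $\e(t)\in(0,1]$ be of class $C^1$, and let $\tau'(t)=1+K\e(t)$. Then $V(x,t)=T^\xi_{\e(t)}v(x,\tau(t))$ satisfies
\begin{equation}\label{err}
V_t+F[V]\le C\e(t)\big(1+|\e'(t)/\e(t)|^{m'}\big)
\end{equation}
in the viscosity sense, in the open set where it is defined. It is upper semicontinuous, and it is Lipschitz and semiconvex in $x$, locally uniformly in $(x,t)$.

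If $v+Mt$ is nondecreasing in $t$, the same holds for $\tau(t)=t$, with $C$ depending also on $M$.
\end{lemma}

The proof is in the Appendix. The functions given by this lemma are easily compared with supersolutions.

\begin{lemma}\label{comp}
Let $V$ be upper semicontinuous and $W$ lower semicontinuous on $\Ob\times[t_1,t_2]$, with $W$ a $g$-supersolution on $(t_1,t_2)$. Assume that, in a neighborhood of $\Ob\times(t_1,t_2)$, $V$ is locally Lipschitz in $x$ and satisfies $V_t+F[V]\le e(t)$, where $e\ge0$ is continuous. If $V\le W+b$ for $t=t_1$ and $V\le g+b$ on $\dO\times[t_1,t_2]$, then
\[
V\le W+b+\int_{t_1}^te(s)\,ds\quad\text{on }\Ob\times[t_1,t_2).
\]
\end{lemma}

\begin{proof}
Otherwise, for small $\kappa>0$, the function $V-W-b-\int_{t_1}^te-\kappa/(t_2-t)$ has a positive maximum at some $(\bar x,\bar t)$. At this point $\bar t>t_1$ and \eqref{active} holds. Make the maximum strict by a quartic perturbation, and double the variables with the penalization $(|x-y|^2+|t-s|^2)/2\delta$. The variable $x$ of $V$ runs over a full neighborhood of $\bar x$, while $y\in\Ob$.

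As $\delta\to0$, the maximum points converge to $(\bar x,\bar t)$, the values of $W$ converge to $W(\bar x,\bar t)$, and $|x-y|^2/\delta\to0$. So both viscosity inequalities are available. The vector $(x-y)/\delta$ is bounded, since $V$ is Lipschitz in $x$. By \cite[Theorem 3.2]{CIL} and (H1) we get $\kappa/(t_2-\bar t)^2\le0$, which is absurd.
\end{proof}

We now fix $n\in C_c^\infty(\R^N;\R^N)$ with $n\cdot Dd>10$ on $\dO$, and $\e_0\in(0,1)$ such that $\e_0\|Dn\|_\infty\le1/2$ and
\[
d(x+\e n(x))>10\e\qquad\text{for }x\in\Ob,\ 0<\e\le\e_0 .
\]
We write $T_\e=T_\e^n$. Let $\varrho$ be a smooth, radially nonincreasing probability density on $\R^N$, supported in $B_4$ and constant on $B_3$. Let $\varrho_1$ be a smooth probability density supported in $(-1,1)$. We denote by $\langle\cdot\rangle$ the integral with respect to $\varrho(z)\varrho_1(s)\,dz\,ds$. For $0<\ell\le\e_0$, $R\ge1$ and $\e=\ell/R$, put
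\begin{equation}\label{defA}
V^{z,s}(x,t)=S_\e v(x+\ell n(x)+\ell z,\,t+\e s),\quad p_v=DV^{z,s},\quad A_{\ell,R}v=\langle V^{z,s}\rangle .
\end{equation}

\begin{lemma}\label{smooth}
Let $v\in C(\Omega\times\R)$ be a subsolution which is $M$-Lipschitz in $t$. Then $A=A_{\ell,R}v$ is smooth near $\Ob\times\R$. On this set $DA=\langle p_v\rangle$ and
\[
A_t+F[A]\le A_t-\tr(aD^2A)+\langle H(x,p_v)\rangle\le C_R\,\ell,
\]
where $C_R$ does not depend on $\ell$.
\end{lemma}

This lemma is also proved in the Appendix.

\subsection{Estimates for the Evolution Problem}

\begin{prop}\label{wp}
Problem \eqref{eq}--\eqref{bc} has a unique solution. Two solutions of the Dirichlet problem, or of the state constraint problem, satisfy $|u-\tilde u|\le\|u_0-\tilde u_0\|_\infty$ in $\Omega\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the class of subsolutions $v$, locally bounded and upper semicontinuous on $\Omega\times[0,\infty)$, such that $v(\cdot,0)\le u_0$ and $v^*\le g$ on $\dO\times[0,\infty)$.

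\smallskip\noindent
1. \emph{Comparison.} Let $v\in\mathcal F$, and let $W$ be a $g$-supersolution, lower semicontinuous on $\Ob\times[0,\infty)$, with $W(\cdot,0)\ge u_0$. We claim that $v\le W$ in $\Omega\times(0,\infty)$. Fix a point $(x_1,t_1)$ of this set and an inward field with $\xi(x_1)=0$. Take $V$ as in Lemma~\ref{supconv}, with constant $\e$ and $\tau(t_1)=t_1$. The function $\tau$ vanishes at some $t_\e>0$, and $t_\e\to0$ as $\e\to0$. By semicontinuity and compactness,
\[
V(\cdot,t_\e)\le u_0+o(1)\le W(\cdot,t_\e)+o(1),\qquad V\le g+o(1)\ \text{ on }\dO\times[t_\e,t_1+1].
\]
Lemma~\ref{comp} gives $v(x_1,t_1)\le V(x_1,t_1)\le W(x_1,t_1)+o(1)$. This proves the claim, and with it the uniqueness and the stated inequality.

\smallskip\noindent
2. \emph{Existence.} Take $\phi\in C^2(\Ob)$ with $u_0\le\phi\le u_0+\delta$. Then $\phi-\delta-Ct\in\mathcal F$ for large $C$. If $\overline B_r(x_1)\subset\Omega$, then by \eqref{Theta}
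\[
\max_{\overline B_r(x_1)}u_0+\Theta\big((x-x_1)/r\big)+C_rt
\]
is a strict classical supersolution in $B_r(x_1)$ for large $C_r$. Hence it lies above every member of $\mathcal F$. Suppose that $g$ is finite. Steep affine functions are strict supersolutions, so $\mathcal F$ is uniformly bounded from above. Since $m>1$, the function $\phi+Kd$ is a strict supersolution in a fixed strip along $\dO$ for all large $K$. So every member of $\mathcal F$ is below $\phi+Kd$ for a suitable $K$.

These barriers show that $u=\sup\mathcal F$ belongs to $\mathcal F$ and that $u_*(\cdot,0)=u_0$. The bump construction of Perron's method \cite[Section 4]{CIL} applies at every point where \eqref{active} holds, so $u_*$ is a $g$-supersolution. By Step 1, $u$ is continuous in $\Omega\times[0,\infty)$.
\end{proof}

\begin{prop}\label{est}
Let $u_0\in C^2(\Ob)$. After decreasing $\e_0$, there is $M$ such that, for all $t,s\ge1$,
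\begin{itemize}
\item[{\rm(P1)}] $|u(x,t)-u(x,s)|\le M|t-s|$ for $x\in\Omega$;
\item[{\rm(P2)}] $u(y,t)\le u(x,t)+M\e$ if $x\in\Omega$, $0<\e\le\e_0$ and $|y-x-\e n(x)|\le5\e$;
\item[{\rm(P3)}] $u(y,t)\le g(x)+M|x-y|$ for $x\in\dO$ and $y\in\Omega$;
\item[{\rm(P4)}] $u(\cdot,t)$ is locally Lipschitz in $\Omega$, uniformly in $t$.
\end{itemize}
The constants depend on $H$ and $u_0$ only through $m$, $\Lambda$ and $\|u_0\|_{C^2}$.
\end{prop}

\begin{proof}
The barrier $u_0+Kd$ gives (P3) for all $t\ge0$. We have $u\ge u_0-Mt$ for large $M$. Comparing $u$ with $u_*(\cdot,\cdot+h)+Mh$, we see that $u+Mt$ is nondecreasing in $t\geq 0$.

Let $\xi$ be inward and $T\ge0$. Apply the last part of Lemma~\ref{supconv}, with $\e(t)=\e e^{t-T}$, and then Lemma~\ref{comp} on $[0,T+1]$, with $W=u_*$ and $b=C\e$. For small $\e$ we obtain
\[
T^\xi_\e u(\cdot,T)\le u(\cdot,T)+C\e\quad\text{in }\Omega,
\]
with $C$ independent of $T$. Recall that $\Theta$ is bounded on $\overline B_{1/2}$. Taking $\xi=n/10$ and replacing $\e$ by $10\e$ gives (P2). Taking a field which vanishes on a given compact subset of $\Omega$ gives (P4).

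It remains to bound $u_t$ from above. Let $T\ge1$, and let $\zeta\in C_c^\infty(-1,0)$ be nonnegative with $\int\zeta^{m'}=1$. Use the first part of Lemma~\ref{supconv} with $\xi=n$, $\tau(0)=0$ and $\e(t)=\eta+\e\zeta(t-T)^{m'}$. The right-hand side of \eqref{err} is at most $C\eta+C\e\mathbf 1_{[T-1,T]}$. By Lemma~\ref{comp},
\[
u\big(x+\eta n(x),\,T+K\e+K\eta T\big)\le u(x,T)+C\e+C\eta(1+T).
\]
Letting $\eta\to0$ completes the proof of (P1).
\end{proof}

Property (P2) is our substitute for equicontinuity on $\Ob$. By continuity it extends to $x\in\dO$, with $u_*(x,t)$ in place of $u(x,t)$. In particular $T_\e u\le u_*+M\e$ for $x\in\Ob$. Since $\Omega$ is connected, (P2) and (P4) also imply
\begin{equation}\label{osc}
\inf_\Omega u(\cdot,t)\ge u(x_0,t)-C,\qquad |u(\cdot,t)-u(x_0,t)|\le C_\cK\ \text{ on each compact }\cK\subset\Omega .
\end{equation}

\subsection{The Ergodic Constant}

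The constant $c$ is finite. Indeed, for any $\phi\in C^2(\Ob)$, \eqref{Theta} gives $F[\phi]\ge-C$ at a maximum point of $\phi-\Theta((\cdot-x_0)/r)$, where $r=d(x_0)/2$.

\begin{prop}\label{erg}
{\rm(i)} If $\phi\in C(\Omega)$ satisfies $F[\phi]\le\lambda$ in $\Omega$ in the viscosity sense, then $\lambda\ge c$.

\noindent{\rm(ii)} There is a locally Lipschitz function $\varphi\ge0$ with $F[\varphi]\le c$ in $\Omega$. It is bounded if $m>2$, or if $\sigma^T\nu=0$ on $\dO$. If $m>3/2$, then $\varphi\le Cd^{-\theta}$ for some $\theta\in(0,1)$.
\end{prop}

\begin{proof}
(i) Lemma~\ref{smooth}, applied with $H-\lambda$, gives smooth functions on $\Ob$ with $F\le\lambda+C\ell$.

\smallskip\noindent
(ii) For $\lambda\in(c,c+1)$, let $u_\lambda$ solve the Dirichlet problem for $H-\lambda$ with zero data. It is bounded from above by (P3). It is bounded from below by $\phi-\max\phi$, where $\phi\in C^2(\Ob)$ and $F[\phi]\le\lambda$. Hence $\varphi_\lambda=\limsup_{t\to\infty}u_\lambda(\cdot,t)$ satisfies $F[\varphi_\lambda]\le\lambda$. It inherits (P4) and \eqref{osc}, uniformly in $\lambda$. We obtain $\varphi$ by taking a limit point of $\varphi_\lambda-\varphi_\lambda(x_0)$ as $\lambda\downarrow c$ and adding a constant.

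Let $\beta=\max_{\dO}|\sigma^T\nu|^2$, and choose $d_0$ so that $d$ is $C^2$ on $\{0\le d\le d_0\}$. For $0<\delta<d_0$ put
\[
\rho(s)=\Big(\frac{\beta+\delta}{s}\Big)^{\frac1{m-1}},\qquad \chi(s)=K\int_s^{d_0}(1+\rho(r))\,dr .
\]
In the strip $\{\delta<d<d_0\}$, with $s=d-\delta$, we have $|\sigma^TDd|^2\le C(\beta+\delta+s)$. Hence $|\sigma^TDd|^2\chi''\le CK(\rho+\rho^m)$ and
\[
F[\chi(d-\delta)]\ge(\Lambda^{-1}K^m-CK)(1+\rho)^m-\Lambda>c
\]
for a large $K$ independent of $\delta$. So $\varphi-\chi(d-\delta)$ has no maximum inside the strip. Near $\{d=\delta\}$ it increases along inward normals, because $\chi'(0^+)=-\infty$ and $\varphi$ is locally Lipschitz. Its maximum is therefore attained on $\{d=d_0\}$. Letting $\delta\to0$, we find
\[
\varphi(x)\le C+K\int_{d(x)}^{d_0}(\beta/r)^{\frac1{m-1}}dr\qquad\text{for }d(x)<d_0,
\]
and the stated bounds follow.
\end{proof}

\section{Asymptotic Behavior of the Solutions}\label{sec:conv}

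We set $\bar c=c^+=\max(c,0)$ for the Dirichlet problem and $\bar c=c$ for the state constraint problem. Our main result is the following.

\begin{theor}[Convergence]\label{main}
Assume {\rm(H1)--(H3)}. Let $u_0\in C(\Ob)$ and let $u$ be the solution of \eqref{eq}--\eqref{bc}. The following holds as $t\to+\infty$, all limits being locally uniform.
\begin{itemize}
\item[{\rm(i)}] $u(x,t+s)-u(x,t)\to-\bar cs$ for $(x,s)\in\Omega\times\R$.
\item[{\rm(ii)}] One of the following two alternatives occurs.
\begin{itemize}
\item[{\rm(A)}] $u+\bar ct$ converges in $\Omega$. If $g$ is finite and $c\le0$, the limit solves $F[U]=0$ with boundary datum $g$. Otherwise it solves the ergodic problem.
\item[{\rm(B)}] $u+\bar ct\to-\infty$ in $\Omega$. The family $u(\cdot,t)-u(x_0,t)$ is relatively compact in $C(\Omega)$, and all its limit points solve the ergodic problem.
\end{itemize}
\item[{\rm(iii)}] Alternative {\rm(A)} always occurs for the state constraint problem. For the Dirichlet problem it occurs in each of the cases
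\[
c<0;\qquad c>0\text{ and }m>\tfrac32;\qquad m>2;\qquad \sigma^T\nu=0\text{ on }\dO .
\]
\end{itemize}
\end{theor}

The heart of the matter is the next statement. It allows $U$ to be unbounded, and $U_*$ to be discontinuous on $\dO$.

\begin{theor}[Liouville property]\label{liouville}
Assume {\rm(H1)--(H3)}, and let $g\in C(\dO)$ or $g\equiv+\infty$. Let $U\in C(\Omega\times\R)$ be a subsolution which satisfies {\rm(P1)--(P4)} for all real times and such that $U_*$ is a $g$-supersolution. If $U(x_0,\cdot)$ is bounded, then $U$ does not depend on $t$.
\end{theor}

We first deduce Theorem~\ref{main} from it.

\subsection{Convergence to Stationary and Ergodic Solutions}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{wp}, $u$ is the uniform limit on $\Omega\times[0,\infty)$ of solutions with initial data in $C^2(\Ob)$. All the conclusions are stable under such limits. So we assume that $u_0\in C^2(\Ob)$, and (P1)--(P4) hold.

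\smallskip\noindent
1. \emph{The function $u(x_0,t)+ct$ is almost nonincreasing.} We claim that
\begin{equation}\label{almost}
u(x_0,t_2)+ct_2\le u(x_0,t_1)+ct_1+C\qquad\text{for }1\le t_1<t_2 .
\end{equation}
Let $\bar t=(t_1+t_2)/2$ and $\e(t)=\e_0\cosh(t-\bar t)/\cosh(t_2-\bar t)$. Then $|\e'|\le\e$, $\int_{t_1}^{t_2}\e\le2\e_0$ and $\e(t_1)=\e(t_2)=\e_0$. By Lemma~\ref{supconv}, the function
\[
V=T_{\e(t)}u+ct-C\int_{t_1}^t\e(s)\,ds-\frac{t-t_1}{t_2-t_1}
\]
satisfies $V_t+F[V]\le c-1/(t_2-t_1)$ in $\Omega\times(t_1,t_2)$. As usual, the viscosity inequality extends to $t=t_2$. By \eqref{osc}, $|V(\cdot,t_i)-u(x_0,t_i)-ct_i|\le C$ for $i=1,2$. If \eqref{almost} failed for a large constant, we would have $V(\cdot,t_2)>V(\cdot,t_1)$ in $\Omega$. Then $\max_{t_1\le t\le t_2}V(\cdot,t)$ would never be attained at $t_1$, and it would be a continuous subsolution of $F\le c-1/(t_2-t_1)$. This contradicts Proposition~\ref{erg}(i).

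When $\bar c=c$, \eqref{almost} shows that $u(x_0,t)+\bar ct$ is either bounded or tends to $-\infty$. When $\bar c\ne c$, the datum $g$ is finite and $c<0$. In this case $u$ is bounded: from above by (P3), and from below by $\phi-C$, where $\phi\in C^2(\Ob)$ and $F[\phi]\le0$.

\smallskip\noindent
2. \emph{Lower bounds.} Let $\varphi$ be given by Proposition~\ref{erg}, and let
\[
\e(t)=\e_0(1+t)^{-\kappa}\ \text{ with }\kappa>1,\qquad V=T_{\e(t)}\varphi-ct .
\]
Then $V\ge-ct$, $V(\cdot,0)$ is bounded, and $V_t+F[V]\le C\e(t)$, which is integrable. By Lemma~\ref{comp}, $u\ge-ct-C$ as soon as $g\equiv+\infty$ or $V$ is bounded from above. The latter holds if $c\ge0$ and $\varphi$ is bounded. It also holds if $c>0$ and $m>3/2$: then $V\le C(1+t)^{\kappa\theta}-ct$, and we take $\kappa<1/\theta$. Together with Step 1, this shows that $u(x_0,t)+\bar ct$ is bounded in all the cases listed in (iii).

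The same comparison, started at time $t_1$, shows that every supersolution $W$ on $\R$ with boundary datum $+\infty$ satisfies
\begin{equation}\label{below}
\inf W(\cdot,t_2)+ct_2\ge\inf W(\cdot,t_1)+ct_1-C\qquad\text{for }t_1<t_2 .
\end{equation}

\smallskip\noindent
3. \emph{Limits of time translates are stationary.} Let $t_j\to\infty$. If $g$ is finite, $c\le0$ and $u(x_0,\cdot)$ is bounded, put $k_j=0$ and $G=g$. In all other cases put $k_j=u(x_0,t_j)$ and $G\equiv+\infty$. In these other cases, Step 1 shows that $\bar c=c$, and that $g\equiv+\infty$ or $k_j\to-\infty$. Along a subsequence,
\[
U_j(x,t)=u(x,t_j+t)+\bar ct-k_j\longrightarrow U(x,t)
\]
locally uniformly in $\Omega\times\R$. The limit is a subsolution for the Hamiltonian $H-\bar c$, and it satisfies (P1)--(P4) with datum $G$.

Let $\underline U$ be the lower half-relaxed limit of $U_j$ on $\Ob\times\R$. By stability it is a $G$-supersolution for $H-\bar c$. Clearly $\underline U\le U_*$. Passing to the limit in (P2) gives $U(x+\e n(x),t)\le\underline U(x,t)+M\e$ for $x\in\Ob$. Hence $\underline U=U_*$.

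Moreover $U(x_0,\cdot)$ is bounded. This is clear when $G$ is finite. When $G\equiv+\infty$, the difference $U(x_0,t_2)-U(x_0,t_1)$, for $t_1<t_2$, is bounded from above by \eqref{almost}. It is bounded from below by \eqref{osc} and \eqref{below}, applied to $W=U_*-ct$.

By Theorem~\ref{liouville}, $U$ does not depend on $t$. So it solves $F[U]=\bar c$ with datum $G$. This proves (i). It also proves (B) when $u(x_0,t)+\bar ct\to-\infty$.

\smallskip\noindent
4. \emph{Uniqueness of the limit.} Suppose that $v=u+\bar ct$ is bounded at $x_0$, and let $U=\lim v(\cdot,t_j)$ be any limit point. By Step 3, $U$ solves $F[U]=\bar c$ with datum $G$; an additive constant is harmless when $G\equiv+\infty$. Fix $\e\le\e_0$, and for $t\ge t_j$ set $V=T_{\e(t)}v$ with $\e(t)=\e e^{t_j-t}$. Since $T_\e$ only involves a compact subset of $\Omega$, as $j\to\infty$ we have
\[
V(\cdot,t_j)\le T_\e U+o(1)\le U_*+M\e+o(1)\quad\text{uniformly on }\Ob .
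\]
By (P3), $V\le G+C\e$ on $\dO$. Lemmas~\ref{supconv} and~\ref{comp}, applied with $H-\bar c$, yield $V\le U_*+C\e+o(1)$ for all $t\ge t_j$. For $x\in\Omega$, (P4) gives $V(x,t)\ge v(x,t)-C_x\e(t)$. Letting $t\to\infty$, then $j\to\infty$, then $\e\to0$, we obtain
\[
\limsup_{t\to\infty}v(x,t)\le U(x)\quad\text{in }\Omega .
\]
This holds for every limit point $U$, so there is only one. Thus (A) holds, and (iii) follows from Step 2.
\end{proof}

\subsection{Entire Solutions are Stationary}\label{sec:liouville}

We turn to the proof of Theorem~\ref{liouville}. By \eqref{osc}, $U$ is bounded from below, and it is bounded on $\cK\times\R$ for each compact $\cK\subset\Omega$. Adding a constant to $U$ and $g$, we assume that $U\ge0$. Put
\[
v_1=U,\qquad v_2(x)=\sup_{t\in\R}U(x,t),\qquad w=v_1-v_2 .
\]
Both $v_1$ and $v_2$ are continuous subsolutions satisfying (P1)--(P4). For any function $v$ we write $v^h(x,t)=v(x,t+h)$.

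Let $L(x,q)=\sup_p\{p\cdot q-H(x,p)\}$. By (H2), $L\ge C^{-1}|q|^{m'}-C$. For a function $\phi(x,t)$ set
\[
\cA\phi(x,t,q)=\phi_t-\tr(aD^2\phi)+q\cdot D\phi,\quad\text{so that}\quad\phi_t+F[\phi]=\sup_q(\cA\phi-L).
\]
Let $Q=\Ob\times\R$. A \emph{corrector} is a function of class $C^{2,1}$ near $Q$ which is bounded on $Q$. For any function $\Psi(x,t,q)$, let $\cN(\Psi)\in[0,+\infty]$ be the infimum of the numbers $\delta\ge0$ such that
\begin{equation}\label{defN}
\Psi\le\delta+\kappa L-\cA\phi\quad\text{on }Q\times\R^N
\end{equation}
for some constant $\kappa\ge0$ and some corrector $\phi$.

One may think of $\cN(\Psi)$ as an upper bound for the long time average of $\Psi$ along optimal trajectories. We only use the following facts, which are immediate from the definition. The functional $\cN$ is monotone, subadditive, positively homogeneous and invariant under time translations. Moreover, for every corrector $\phi$,
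\[
\cN(1)\le1,\qquad\cN(L)=\cN(\pm\cA\phi)=0,\qquad\cN(|q|^{m'})\le C .
\]

For $(x,t)\in Q$ and $\ell\le\e_0$, put $x_\ell=x+\ell n(x)$ and
\[
\bar v_\ell(x,t)=\avg_{B_\ell(x_\ell)}v(\cdot,t),\qquad
\cO_\ell v(x,t)=\frac1\ell\,\inf_{b\in\R}\ \avg_{B_{2\ell}(x_\ell)}|v(\cdot,t)-b|,
\]
where $\avg$ is the Lebesgue mean. Let $R_0=\|n\|_\infty$, $\vartheta=1-1/R_0$ and $A_\ell=A_{\ell,R_0}$. If $\vartheta\ell\le\ell'\le\ell$, then $B_{\ell'}(x_{\ell'})\subset B_{2\ell}(x_\ell)$. Hence, for any continuous $v$,
\begin{equation}\label{chain}
|\bar v_{\ell'}-\bar v_\ell|\le C\ell\,\cO_\ell v\qquad\text{for }\vartheta\ell\le\ell'\le\ell .
\end{equation}

\begin{lemma}[Flatness in space]\label{space}
For $v=v_1,v_2$ and $\ell\le\e_0$,
\begin{gather}
\cO_\ell v+\ell^{-1}|A_\ell v-\bar v_\ell|\le C\,(C+2L-\cA A_\ell v)\quad\text{on }Q\times\R^N,\label{pointwise}\\
\cN(|L-\cA A_\ell v|)\le C\ell .\label{calib}
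\end{gather}
Moreover $\cN(\cO_\ell w)\to0$ as $\ell\to0$.
\end{lemma}

\begin{proof}
Let $R\ge R_0$ and $\e=\ell/R$, and let $p_v$ be as in \eqref{defA}. In this proof, only the constants written $C_R$ depend on $R$.

\smallskip\noindent
1. Let $\cE(p)=H(x,p)+L(x,q)-p\cdot q\ge0$. The function $A_{\ell,R}v$ is a corrector, and Lemma~\ref{smooth} reads
\begin{equation}\label{defect}
0\le\langle\cE(p_v)\rangle\le C_R\ell+L-\cA A_{\ell,R}v .
\end{equation}
This gives $\cN(\langle\cE(p_v)\rangle)\le C_R\ell$. It also gives \eqref{calib}, since $|X|\le X+2C\ell$ whenever $X\ge-C\ell$. By (H2) and Young's inequality,
\begin{equation}\label{coerc}
|p|^m\le C\big(1+|q|^{m'}+\cE(p)\big).
\end{equation}
Furthermore, for each $\delta>0$ there is $C_\delta$ such that, for all $x\in\Ob$ and $p,p',q\in\R^N$,
\begin{equation}\label{strict}
|p-p'|\le\delta(1+|q|^{m'})+C_\delta\big(\cE(p)+\cE(p')\big).
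\end{equation}
Indeed, this follows from \eqref{coerc} if $|p|+|p'|$ is large, and it is trivial if $|p-p'|\le\delta$. The remaining triples $(x,p,p')$ lie in a compact set on which
\[
\cE(p)+\cE(p')\ge H(x,p)+H(x,p')-2H\big(x,\tfrac{p+p'}2\big)
\]
is bounded away from zero, by (H3). We deduce that, for each fixed $R$,
\begin{equation}\label{grad}
\limsup_{\ell\to0}\cN(\langle|p_v|\rangle)\le C,\qquad\lim_{\ell\to0}\cN(\langle|p_{v_1}-p_{v_2}|\rangle)=0 .
\end{equation}

\smallskip\noindent
2. Fix $(x,t)\in Q$. All balls below are centered at $x_\ell$. Let
$\tilde v(y)=\int S_\e v(y,t+\e s)\varrho_1(s)\,ds$.
Since $\ell\|Dn\|_\infty\le1/2$, we have
\[
\avg_{B_{3\ell}}|D\tilde v|\le C\int|D\tilde v(x_\ell+\ell z)|\varrho(z)\,dz\le C\langle|p_v|\rangle ,
\]
and likewise $\avg_{B_{3\ell}}|D(\tilde v_1-\tilde v_2)|\le C\langle|p_{v_1}-p_{v_2}|\rangle$. For $y\in B_{2\ell}$, (P1) and (P2) give
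\[
\tilde v(y+\e n(y))-2M\e\le v(y,t)\le\tilde v(y)+M\e .
\]
For $0\le r\le1$, the map $y\mapsto y+r\e n(y)$ is injective, has Jacobian at least $2^{-N}$, and sends $B_{2\ell}$ into $B_{3\ell}$. Integrating $D\tilde v$ along these segments, we get
\begin{equation}\label{close}
\avg_{B_{2\ell}}|\tilde v-v(\cdot,t)|\le\frac{C\ell}{R}\big(1+\langle|p_v|\rangle\big).
\end{equation}
Poincar\'e's inequality now yields
\[
\cO_\ell w\le C\langle|p_{v_1}-p_{v_2}|\rangle+\frac CR\big(1+\langle|p_{v_1}|\rangle+\langle|p_{v_2}|\rangle\big).
\]
By \eqref{grad}, $\limsup_{\ell\to0}\cN(\cO_\ell w)\le C/R$. Since $\cO_\ell w$ does not depend on $R$, the limit is $0$.

\smallskip\noindent
3. Take $R=R_0$. We have $A_\ell v(x,t)=\int\tilde v(x_\ell+\ell z)\varrho(z)\,dz$, and $\varrho$ is an average of the uniform densities on balls of radii between $3$ and $4$. Poincar\'e's inequality on these balls and \eqref{close} show that the left-hand side of \eqref{pointwise} is at most $C(1+\langle|p_v|\rangle)$. We conclude by \eqref{coerc}, \eqref{defect} and the inequality $|q|^{m'}\le C(L+C)$.
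\end{proof}

The next lemma is the only place in this subsection where we use that $\cA$ has a diffusive principal part, beyond the chain rule. A function which varies in $x$ at the scale $\ell$ may vary arbitrarily fast in $t$. Nevertheless its increment over a time step $h\ll\ell$ is almost of the form $\cA\psi$. It is essential that $h$ can be taken proportional to $\ell$, and not merely to $\ell^2$.

\begin{lemma}\label{corrector}
For each $\delta\in(0,1)$ there is $\gamma\in(0,1)$ with the following property. Let $0<\ell\le1$ and $h=\gamma\ell$. Let $X_\ell$ be the space of functions $\phi$ on $\R^N\times\R$ such that $\phi$, $D\phi$, $D^2\phi$ are bounded and continuous, with the norm $\|\phi\|_\ell=\sup(|\phi|+\ell|D\phi|+\ell^2|D^2\phi|)$. There is a bounded linear map $\phi\mapsto\psi$ from $X_\ell$ to $C_b^{2,1}(\R^N\times\R)$, vanishing on constants, such that
\[
|\phi^h-\phi-\cA\psi|\le C\delta\,(1+|q|)\,\|\phi\|_\ell ,
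\]
where $C$ depends only on $N$ and $\sigma$.
\end{lemma}

The proof is in the Appendix.

\begin{lemma}[Flatness in time]\label{time}
We have $\displaystyle\limsup_{\ell\to0}\cN\big(|\bar U_\ell^h-\bar U_\ell|\big)=o(|h|)$ as $h\to0$.
\end{lemma}

\begin{proof}
By translation invariance we may assume $h>0$. Fix $\delta\in(0,1)$, let $\gamma$ be given by Lemma~\ref{corrector}, and put $\ell=h/\gamma$, with $h$ small. Summing \eqref{chain} over the scales $\vartheta^j\ell$ and using Lemma~\ref{space}, we find a function $\eta(\ell)$, tending to $0$ with $\ell$, such that
\begin{equation}\label{eta}
\cN(\cO_\ell w)\le\eta(\ell),\qquad\cN(|\bar w_{\ell'}-\bar w_\ell|)\le\ell\,\eta(\ell)\quad\text{for all }\ell'\le\ell .
\end{equation}

\smallskip\noindent
1. \emph{An almost conserved quantity.} For $\ell'\le\ell$ consider the corrector $\omega=A_{\ell'}v_1-A_{\ell'}v_2$. By \eqref{pointwise}, \eqref{calib} and \eqref{eta},
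\begin{equation}\label{omega}
\cN(|\cA\omega|)\le C\ell',\qquad\cN(|\omega-\bar w_\ell|)\le C\ell'+\ell\,\eta(\ell).
\end{equation}
Given $r_0>0$, take a smooth convex function $J$ with bounded derivative and $J''\ge1$ on $[-r_0,r_0]$. The identity $J''(\omega)|\sigma^TD\omega|^2=J'(\omega)\cA\omega-\cA(J(\omega))$ shows that
\begin{equation}\label{qv}
\cN\big(\mathbf 1_{\{|\omega|\le r_0\}}|\sigma^TD\omega|^2\big)\to0\quad\text{as }\ell'\to0 .
\end{equation}
By Young's inequality, the same is true without the square.

\smallskip\noindent
2. \emph{A family of test functions.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi(0)=0$ and $\chi(r)=1$ for $|r|\ge\delta$. Let $\theta$ be a smooth probability density supported in $B_1$. Let $w^\flat$ be the bounded function equal to $w$ where $d\ge\ell$ and to $0$ elsewhere. For $(x,t,r)\in\R^N\times\R\times\R$ define
\[
\phi(x,t,r)=\int\theta(z)\,\chi\Big(\frac{r-w^\flat(x+\ell n(x)+\ell z,t)}h\Big)dz .
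\]
The $x$-derivatives can be put on $\theta$, so $\|\phi(\cdot,\cdot,r)\|_\ell\le C$, with $C$ independent of $\delta$, $\ell$ and $r$. The map $r\mapsto\phi(\cdot,\cdot,r)\in X_\ell$ is smooth, and it equals $1$ for $|r|\ge r_0$, where $r_0$ is large. Lemma~\ref{corrector} gives a function $\psi(x,t,r)$, smooth in $r$ with values in $C_b^{2,1}$ and vanishing for $|r|\ge r_0$, such that
\begin{equation}\label{frozen}
\phi(x,t+h,r)\le\phi(x,t,r)+(\cA\psi)(x,t,r,q)+C\delta(1+|q|).
\end{equation}
Here $\cA$ acts for fixed $r$. Note that $\phi$, $\psi$ and $r_0$ do not depend on $\ell'$.

\smallskip\noindent
3. \emph{The substitution $r=\omega(x,t)$.} The function $\hat\psi(x,t)=\psi(x,t,\omega(x,t))$ is a corrector. By the chain rule,
\[
\big|\cA\hat\psi-(\cA\psi)|_{r=\omega}\big|\le C_\psi\Big(|\cA\omega|+\mathbf 1_{\{|\omega|\le r_0\}}\big(|\sigma^TD\omega|+|\sigma^TD\omega|^2\big)\Big).
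\]
Hence $\cN((\cA\psi)|_{r=\omega})\to0$ as $\ell'\to0$, by \eqref{omega} and \eqref{qv}. Since $\chi$ is Lipschitz and $\chi(0)=0$, on $Q$ we have
\[
\phi(x,t,\omega(x,t))\le E,\qquad\chi\Big(\frac{\bar w_\ell-\bar w_\ell^h}h\Big)\le\phi(x,t+h,\omega(x,t))+E,
\]
where $E=C_\delta\big(\ell^{-1}|\omega-\bar w_\ell|+\cO_\ell w+\cO_\ell w^h\big)$. Insert these bounds into \eqref{frozen}, apply $\cN$, and let $\ell'\to0$. By \eqref{eta} and \eqref{omega},
\[
\cN\Big(\chi\Big(\frac{\bar w_\ell-\bar w_\ell^h}h\Big)\Big)\le C\delta+C_\delta\,\eta(\ell).
\]
As $v_2$ is stationary, $w^h-w=U^h-U$, which is bounded by $Mh$. For $|r|\le M$ we have $|r|\le\delta+M\chi(r)$. Using \eqref{eta} once more to change the scale, we obtain
\[
\cN\big(|\bar U^h_{\ell'}-\bar U_{\ell'}|\big)\le h\big(C\delta+C_\delta\,\eta(h/\gamma)\big)\quad\text{for all }\ell'\le\ell .
\]
It remains to let $h\to0$ and then $\delta\to0$.
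\end{proof}

So far we have only used that $U$ is a subsolution. The supersolution property turns Lemma~\ref{time} into a pointwise bound.

\begin{proof}[Proof of Theorem~\ref{liouville}]
Fix $h$ with $|h|\le1$, and a number $b>\limsup_{\ell\to0}\cN(|\bar U^h_\ell-\bar U_\ell|)$. We prove that
\begin{equation}\label{goal}
U^h-U\le b\quad\text{in }\Omega\times\R .
\end{equation}
By Lemma~\ref{time} this gives $U^h-U\le o(|h|)$ for both signs of $h$, hence $U_t=0$.

\smallskip\noindent
1. Fix a small $\ell$. By \eqref{defN} there are $\kappa\ge0$ and a corrector $\phi$ with
\[
\bar U_\ell^h-\bar U_\ell\le b+\kappa L-\cA\phi .
\]
By (P2), $\bar U_\ell-U_*\le M\ell$. Put $\ell_j=\vartheta^j\ell$ and $Y_j=A_{\ell_j}U^h$. By \eqref{chain} and \eqref{pointwise} there is $C_0$ such that, for every integer $k$,
\[
Y_k-\bar U_\ell^h\le\sum_{j=0}^kC_0\ell_j\,(C_0+2L-\cA Y_j).
\]
Adding these three inequalities, we find
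\begin{equation}\label{cert}
Y_k-U_*\le b+C\ell+\kappa_kL-\cA\phi_k\quad\text{on }Q\times\R^N,
\end{equation}
where $\kappa_k=\kappa+2C_0\sum_{j\le k}\ell_j$ and $\phi_k=\phi+C_0\sum_{j\le k}\ell_jY_j$. By (P1) and (P2), $0\le Y_j\le U_*+C$. Since $U_*\ge0$, there is $C_1$ independent of $k$ such that
\begin{equation}\label{C1}
\kappa_k\le C_1,\qquad-C_1\le\phi_k\le\kappa_kU_*+C_1 .
\end{equation}

\smallskip\noindent
2. For $0<\lambda<1/C_1$ consider the corrector $Z=(1-\lambda\kappa_k)Y_k+\lambda\phi_k$. By Lemma~\ref{smooth}, $\cA Y_k\le L+C\ell_k$. Combine this with \eqref{cert} and take the supremum over $q$. At every point of $Q$ where $U_*$ is finite we get
\begin{equation}\label{Z}
Z_t+F[Z]\le C\ell_k+\lambda\big(b+C\ell-(Y_k-U_*)\big).
\end{equation}
The upper semicontinuous function $Z-U_*-\ell_k\sqrt{1+t^2}$ attains its maximum over $Q$ at some point $(\bar x,\bar t)$. We claim that
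\[
(Y_k-U_*)(\bar x,\bar t)\le b+C\ell+C\ell_k(1+1/\lambda).
\]
If \eqref{active} holds for $U_*$ at this point, then $Z_t+F[Z]\ge-\ell_k$ there, and the claim follows from \eqref{Z}. Otherwise $\bar x\in\dO$ and $U_*(\bar x,\bar t)\ge g(\bar x)$, while (P3) gives $Y_k(\bar x,\bar t)\le g(\bar x)+C\ell_k$. So the claim holds in both cases.

By \eqref{C1}, $Z-U_*\le(Y_k-U_*)^++\lambda C_1$ and $Z\ge(1-\lambda C_1)Y_k-\lambda C_1$. Therefore, everywhere in $\Omega\times\R$,
\[
(1-\lambda C_1)Y_k-U-\ell_k\sqrt{1+t^2}\le b+C\ell+C\ell_k(1+1/\lambda)+2\lambda C_1 .
\]
As $k\to\infty$, $Y_k\to U^h$ in $\Omega\times\R$. Letting $k\to\infty$, then $\lambda\to0$, then $\ell\to0$, we obtain \eqref{goal}.
\end{proof}

\section{Non-Convergence of the Profile: $c=0$ and $m\le2$, or $c>0$ and $m\le3/2$}\label{sec:non}

When ergodic solutions are unique up to constants, alternative (B) still gives the convergence of $u(\cdot,t)-u(x_0,t)$. We now show that this can fail for every pair $(c,m)$ not covered by Theorem~\ref{main}(iii). In this section, points of $\R^2$ are written $(x,y)$.

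\begin{theor}\label{counter}
Let $c>0$ and $1<m\le3/2$, or $c=0$ and $1<m\le2$. There exist a smooth bounded convex domain $\Omega\subset\R^2$ and functions $s,f\in C^\infty(\R)$, constant outside a compact set, such that the equation
\[
u_t-s(y)^2u_{xx}+|Du|^m=f(y)
\]
has ergodic constant $c$ and has the following property. For every $u_0\in C(\Ob)$ there are a compact set $\cK\subset\Omega$ and times $t_k\to\infty$ such that the solution of the Dirichlet problem satisfies
\[
\mathop{\rm osc}_{\cK}\big(u(\cdot,t_{k+1})-u(\cdot,t_k)\big)\ge\tfrac12\quad\text{for all large }k .
\]
In particular, $u$ does not converge locally uniformly after subtraction of any function of $t$.
\end{theor}

The idea is to place the divergence mechanism of \cite[Theorem 4.1]{BPT} on infinitely many horizontal segments, alternately in the upper and in the lower part of $\Omega$. Each segment is slightly subcritical. It lowers $u+ct$ by a large but finite amount, on a time scale much longer than the preceding one. The minimum of the solution therefore keeps changing sides.

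\begin{proof}
Let $\alpha=(2-m)/(m-1)\ge0$, so that $\alpha+2=m(\alpha+1)=m'$. Choose $\lambda_0>0$ with $\int_0^\infty(p^m+\lambda_0)^{-1}dp=1$. The solution of
\[
\varphi''=|\varphi'|^m+\lambda_0,\qquad\varphi(0)=\varphi'(0)=0,
\]
is even and convex on $(-1,1)$, and $0\le\varphi(x)\le x\varphi'(x)$. As $m\le2$, it tends to $+\infty$ at $\pm1$. If $m<2$, then $(1-|x|)^{\alpha}\varphi(x)$ has a finite positive limit there.

\smallskip\noindent
1. \emph{The equation.} Take a smooth bounded convex domain with $(-1,1)\times[-3,3]\subset\Omega\subset(-1,1)\times\R$. For $k\ge1$ let $y_k=(-1)^k(2+2^{-k})$. The intervals $I_k=\{|y-y_k|<2^{-k-2}\}$ are disjoint and contained in $\{2<|y|<3\}$. Let $\chi_k\in C_c^\infty(I_k)$, with $0\le\chi_k\le1$ and $\chi_k=1$ near $y_k$. Choose a nonnegative $\psi\in C_c^\infty(\R)$ such that
\[
\psi=1\ \text{ on }[-1,1],\qquad\psi(y)=\kappa_k(y-y_k)^2\ \text{ on }\operatorname{supp}\chi_k,
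\]
where $\kappa_k>0$ tends to $0$ fast enough. By continuity $\psi(2)=0$. For parameters $b_k,e_k\in(0,1)$ to be chosen, put
\[
s=\sum_kb_k^{\frac{m-1}2}\chi_k,\qquad f_0=\psi-\sum_k\lambda_0b_k^m(1-e_k)\chi_k,\qquad f=f_0-c .
\]
There are numbers $\bar b_k>0$, tending to $0$, such that $s$ and $f_0$ are smooth whenever $b_k\le\bar b_k$. Write $F_0[\phi]=-s^2\phi_{xx}+|D\phi|^m-f_0$. The function $v=u+ct$ solves $v_t+F_0[v]=0$ with boundary datum $g+ct$.

\smallskip\noindent
2. \emph{A bounded subsolution near each segment.} Set
\[
\eta(y)=\frac{e_k}{\alpha+3}+\frac{m-1}{4(\alpha+2)^2}(y-y_k)^2,\qquad\rho=e^{-\eta},\qquad\Psi(x,y)=\rho^{\alpha+1}\varphi(\rho x).
\]
With $\varphi'$ evaluated at $\rho x$, we have
\[
\Psi_x=\rho^{\alpha+2}\varphi',\qquad\Psi_{xx}=\rho^{\alpha+3}(|\varphi'|^m+\lambda_0),\qquad|\Psi_y|\le(\alpha+2)|\eta'|\,\rho^{\alpha+2}|\varphi'| .
\]
Now $m(\alpha+2)=(\alpha+3)+(m-1)$ and $(\alpha+2)^2\eta'^2\le(m-1)\eta$. Since $m/2\le1$, it follows that
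\[
|D\Psi|^m\le\rho^{\alpha+3}|\varphi'|^m\,e^{-(m-1)\eta}\big(1+(m-1)\eta\big)\le\rho^{\alpha+3}|\varphi'|^m .
\]
Therefore
\[
-\Psi_{xx}+|D\Psi|^m\le-\lambda_0\rho^{\alpha+3}\le-\lambda_0(1-e_k)+C(y-y_k)^2 .
\]
Let $\Phi_k=b_k\chi_k\Psi$. It is nonnegative, and it belongs to $C^2(\Ob)$ because $e_k>0$. On a fixed neighborhood of $y_k$ where $\chi_k=1$, we get $F_0[\Phi_k]\le(Cb_k^m-\kappa_k)(y-y_k)^2$. On the rest of $\operatorname{supp}\chi_k$, both $\psi$ and $\eta$ have positive lower bounds independent of $b_k$ and $e_k$. In particular $\Psi$ is bounded there in $C^2$, uniformly in $e_k$. After decreasing $\bar b_k$ we thus have
\begin{equation}\label{Phik}
F_0[\Phi_k]\le0\quad\text{for }y\in\operatorname{supp}\chi_k,\quad\text{whenever }b_k\le\bar b_k\text{ and }e_k\in(0,1).
\end{equation}
Consequently $F_0[\sum_{j\le k}\Phi_j]\le\lambda_0\sup_{j>k}b_j^m\to0$. On the other hand, $F_0[\phi]\ge0$ on $\{y=2\}$ for every $\phi$. So the ergodic constant of $F_0$ is $0$, and that of our equation is $c$.

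\smallskip\noindent
3. \emph{Each segment lowers the solution.} The map $r\mapsto r^\alpha\varphi(r)$ is an increasing diffeomorphism from $(0,1)$ onto $(0,\infty)$. Define $h_k(t)$ and $r(t)\in(0,1)$ by
\[
h_k'=\lambda_0b_k^m(1-r),\qquad h_k(0)=0,\qquad b_k\,r^\alpha\varphi(r)=1+ct+h_k .
\]
Both functions are increasing, and neither depends on $e_k$. We claim that $h_k(t)\to\infty$. Suppose that $h_k$ is bounded. If $c=0$, then $1-r$ is bounded away from $0$. If $c>0$, then $1-r\ge C^{-1}t^{-1/\alpha}$ for large $t$, and $\alpha\ge1$ because $m\le3/2$. In both cases $h_k'$ is not integrable, a contradiction.

Consider
\[
\bar v(x,t)=\|u_0\|_\infty+b_k\,r(t)^\alpha\varphi(r(t)x)-h_k(t)+\lambda_0b_k^me_k\,t .
\]
We have $\bar v\ge\|u_0\|_\infty+ct$ for $t=0$ and for $|x|=1$. The second term is nondecreasing in $t$, and $r^{m'}\le r$. Hence
\[
\bar v_t-b_k^{m-1}\bar v_{xx}+|\bar v_x|^m\ge\lambda_0b_k^m\big(-(1-r)+e_k-r^{m'}\big)\ge f_0(y_k).
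\]
It follows that $v(x,y_k,t)\le\bar v(x,t)$. Indeed, otherwise the function
$v^*-\bar v-\kappa/(T-t)-(y-y_k)^2/\delta$
would have a positive maximum for suitable $\kappa,T>0$. For small $\delta$ it is attained in $\Omega\times(0,T)$, and the subsolution inequality gives a contradiction as $\delta\to0$. In particular,
\begin{equation}\label{drop}
v(0,y_k,t)\le\|u_0\|_\infty-h_k(t)+\lambda_0b_k^me_k\,t .
\end{equation}

\smallskip\noindent
4. \emph{Choice of the parameters.} Suppose that $b_j,T_j,e_j$ have been chosen for $j<k$, and let $D_k=\max_{\Ob}\sum_{j<k}\Phi_j$. Choose successively $b_k\le\bar b_k$, $T_k\ge1$ and $e_k\in(0,1)$ so that
\begin{equation}\label{choice}
\lambda_0b_k^m\le\frac1{10\,T_j}\ \text{ for all }j<k,\qquad h_k(T_k)\ge D_k+2k,\qquad\lambda_0b_k^me_kT_k\le1 .
\end{equation}
The equation is now fixed, independently of $u_0$.

\smallskip\noindent
5. \emph{Oscillation.} Assume first that $u_0\in C^2(\Ob)$. The function $\mu(t)=\inf_\Omega v(\cdot,t)$ is continuous on $[1,\infty)$, and $\mu(t)\ge-C(1+t)$ for $t\ge0$. By \eqref{drop} and \eqref{choice}, for large $k$ there is a first time $t_k\le T_k$ at which $\mu(t_k)=-D_k-k$. Moreover $t_k\to\infty$.

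Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=1$ on $(-\infty,-1]$, $\zeta=0$ on $[1,\infty)$ and $|\zeta'|\le1$. For large even $k$ put
\[
\underline v=\mu(t_k)+\zeta(y)+\sum_{j<k,\ j\text{ odd}}\Phi_j-\frac t{5T_k}.
\]
This function has three properties on $\Ob\times[0,t_k)$.
\begin{itemize}
\item $\underline v\le1-k\le-\|u_0\|_\infty$, so it lies below the initial and boundary data.
\item For $y\ge1$ we have $\underline v\le\mu(t_k)\le v_*$.
\item For $y\le1$ it is a strict classical subsolution. Indeed, $F_0[\underline v]\le1/(10T_k)$ on $\operatorname{supp}\chi_j$ for odd $j>k$, by \eqref{choice}. At all other points with $y\le1$ we have $F_0[\underline v]\le0$, by \eqref{Phik} and the choice of $\psi$ and $\zeta$.
\end{itemize}
Hence $\underline v-v_*-\kappa/(t_k-t)$ cannot have a positive maximum, for any $\kappa>0$. Thus $v\ge\underline v$ in $\Omega\times[0,t_k]$. Setting $X_k=v(\cdot,t_k)-\mu(t_k)$, we obtain $X_k\ge\zeta-\frac15$ for even $k$. The symmetric argument gives $X_k\ge1-\zeta-\frac15$ for odd $k$. Therefore
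\[
X_k+X_{k+1}\ge\tfrac35\quad\text{in }\Omega .
\]
By (P2) there is a compact set $\cK\subset\Omega$ such that $\min_\cK X_k\le\frac1{10}$ for all large $k$. At a minimum point of $X_k$ on $\cK$ we have $X_{k+1}-X_k\ge\frac25$. At a minimum point of $X_{k+1}$ we have $X_{k+1}-X_k\le-\frac25$. So the oscillation in the statement is at least $\frac45$.

For general $u_0$, choose smooth data within distance $\frac1{20}$. By Proposition~\ref{wp} the oscillation changes by at most $\frac15$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{supconv}]
Write $\tilde v(y,t)=v(y,\tau(t))$ and
\[
V(x,t)=\sup_y\{\tilde v(y,t)-\Pi(x,y,t)\},\qquad\Pi=\e(t)\Theta(z),\qquad z=\frac{y-x}{\e(t)}-\xi(x).
\]
Since $v$ is locally bounded and $\Theta$ blows up, the supremum is attained, with $|z|$ locally bounded away from $1$. This gives the stated regularity.

Let $V-\phi$ have a local maximum at $(x,t)$, with $\phi$ smooth, and let $y$ realize the supremum. Then $\tilde v-\phi-\Pi$ has a local maximum at $(x,y,t)$. Put $P=D\Theta(z)$ and $\eta=K\e$. At this point $|y-x|\le C\e$ and, by \eqref{Theta},
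\[
D_y\Pi=P,\qquad D\phi=(I+\e D\xi)^TP,\qquad|\Pi_t|\le C|\e'||P| .
\]
Let $\mathcal M=D^2_{(x,y)}\Pi$. By \cite[Theorem 8.3]{CIL}, for each $\kappa>0$ there is a matrix $Y$ such that $(b,P,Y)$ belongs to the closed parabolic superjet of $\tilde v$ at $(y,t)$, where $b=\phi_t+\Pi_t$, and
\[
\begin{pmatrix}-D^2\phi&0\\0&Y\end{pmatrix}\le\mathcal M+\kappa\mathcal M^2 .
\]
Test this inequality on the columns of the $2N\times N$ matrix with blocks $\sigma(x)$ and $\sqrt{1+\eta}\,\sigma(y)$. We obtain
\[
-\tr(a(x)D^2\phi)+(1+\eta)\tr(a(y)Y)\le\frac1\e\tr\big(E^TD^2\Theta(z)E\big)+C\e|P|+O(\kappa),
\]
where $E=\sqrt{1+\eta}\,\sigma(y)-(I+\e D\xi)\sigma(x)$. By (H1), $|E|\le C(1+K)\e$. Since $\tau'=1+\eta$, the subsolution inequality for $v$ reads
\begin{equation}\label{visc}
b-(1+\eta)\tr(a(y)Y)+(1+\eta)H(y,P)\le0 .
\end{equation}
By convexity and (H2), $H(x,\cdot)$ is Lipschitz on $B_r$ with constant $C(1+r)^{m-1}$. Hence $H(x,D\phi)\le H(y,P)+C\e(1+|P|^m)$. Adding these inequalities and letting $\kappa\to0$, we find
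\begin{align*}
\phi_t+F[\phi]\le{}&C_1\e(1+|P|^m)+C_1|\e'||P|+C_1(1+K)^2\e|D^2\Theta(z)|\\
&-K\e\big(\Lambda^{-1}|P|^m-\Lambda\big),
\end{align*}
with $C_1$ independent of $K$. Take $K=\Lambda(C_1+2)$. By Young's inequality, the second term is at most $\e|P|^m+C\e|\e'/\e|^{m'}$. By \eqref{Theta}, the third is at most $\e|P|^m+C\e$. The terms in $|P|^m$ cancel, and \eqref{err} follows.

If $v+Mt$ is nondecreasing and $\tau(t)=t$, then $b\ge-M$. Multiplying the subsolution inequality by $1+\eta$ gives \eqref{visc} with right-hand side $KM\e$. The rest is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smooth}]
The function $V=V^{z,s}$ is a time translate of $T_\e^\xi v$, with $\xi=R(n+z)$. By Lemma~\ref{supconv} it is locally Lipschitz, locally semiconvex in $x$, and it satisfies $V_t+F[V]\le C_R\ell$ in the viscosity sense.

This inequality also holds in the sense of distributions, $D^2V$ being a measure. To see this, let $V^\kappa(x,t)=\sup_r\{V(x,r)-(t-r)^2/\kappa\}$. This function satisfies the same viscosity inequality and is locally semiconvex in $(x,t)$. By Alexandrov's theorem the inequality holds almost everywhere. The singular part of $D^2V^\kappa$ is nonnegative, so it holds in the sense of distributions. As $\kappa\to0$, $V^\kappa\to V$ locally uniformly, with locally uniform semiconvexity in $x$. Hence $DV^\kappa\to DV$ almost everywhere and locally boundedly, and $D^2V^\kappa\to D^2V$ weakly as measures. We can thus pass to the limit.

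The function $A$ is the convolution of $S_\e v$ with a smooth kernel, evaluated at $(x+\ell n(x),t)$. So it is smooth and $DA=\langle p_v\rangle$. The same change of variables shows that $\langle H(x,p_v)\rangle$ is continuous. Averaging the distributional inequalities over $(z,s)$ gives the second inequality of the lemma, which holds everywhere by continuity. The first one is Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{corrector}]
We may assume that $\|\phi\|_\ell\le1$. Let $\Phi=\phi^h-\phi$, $\tau=\delta^2\ell$, and
\[
\Gamma(\zeta,s)=\mathbf 1_{\{s>0\}}\,e^{-s}(4\pi s)^{-N/2}e^{-|\zeta|^2/4s}.
\]
This is the fundamental solution of $1+\partial_s-\Delta$. It has integral $1$, and $D_\zeta\Gamma\in L^1(\R^{N+1})$. For a parameter $y\in\R^N$ define
\[
\psi^y(x,t)=\tau\iint\Gamma(\zeta,s)\,\Phi\big(x-\sqrt\tau\,\sigma(y)\zeta,\ t-\tau s\big)\,d\zeta\,ds .
\]
This function solves the equation with frozen coefficients
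\begin{equation}\label{resolvent}
\psi^y/\tau+\psi^y_t-\tr(a(y)D^2\psi^y)=\Phi .
\end{equation}
For smooth $\Phi$ this is an integration by parts. The general case follows by mollification, and \eqref{resolvent} then shows that $\psi_t^y$ is bounded and continuous.

Moving the time increment onto the kernel gives
\[
|\psi^y|\le\tau\,\|\Gamma(\cdot,\cdot+\gamma/\delta^2)-\Gamma\|_{L^1}\le\tau\delta,
\]
if $\gamma$ is small enough in terms of $\delta$ and $N$. Differentiating under the integral, we get
\[
|D\psi^y|\le C\delta^2,\qquad|D^2\psi^y|\le C\delta^2/\ell .
\]
An integration by parts in $\zeta$ gives better bounds in the directions of the diffusion:
\[
|\sigma(y)^TD\psi^y|\le C\sqrt\tau=C\delta\sqrt\ell,\qquad|\sigma(y)^TD^2\psi^y|\le C\delta/\sqrt\ell .
\]
Let $|x-y|\le\sqrt\ell$ and $E=\sigma(x)-\sigma(y)$. Then $|E|\le C\sqrt\ell$ and $a(x)-a(y)=E\sigma(y)^T+\sigma(y)E^T+EE^T$. Therefore
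\begin{equation}\label{unfreeze}
|\sigma(x)^TD\psi^y|\le C\delta\sqrt\ell,\qquad\big|\tr\big((a(x)-a(y))D^2\psi^y\big)\big|\le C\delta .
\end{equation}

We now glue these functions at the scale $\sqrt\ell$. Let $\theta$ be a smooth probability density supported in $B_{\sqrt\ell}$, with $\|D\theta\|_{L^1}\le C/\sqrt\ell$ and $\|D^2\theta\|_{L^1}\le C/\ell$. Set
\[
\psi(x,t)=\int\theta(x-y)\,\psi^y(x,t)\,dy .
\]
The map $\phi\mapsto\psi$ is linear and bounded into $C_b^{2,1}$, and it vanishes on constants. We have $|D\psi|\le C\delta^2+C\tau\delta/\sqrt\ell\le C\delta$. By \eqref{resolvent},
\begin{align*}
\psi_t-\tr(a(x)D^2\psi)-\Phi={}&-\int\theta\,\Big(\psi^y/\tau+\tr\big((a(x)-a(y))D^2\psi^y\big)\Big)dy\\
&-2\int\sigma(x)^TD\theta\cdot\sigma(x)^TD\psi^y\,dy-\int\tr(a(x)D^2\theta)\,\psi^y\,dy .
\end{align*}
Each of the three integrals is bounded by $C\delta$, by \eqref{unfreeze} and $|\psi^y|\le\tau\delta$. Together with the bound on $D\psi$, this proves the lemma.
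\end{proof}

\end{document}
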